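\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\qc}{Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\im}{im}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cZ{\mathcal Z}
\def\ot{\otimes}\def\wt{\widetilde}\def\Gm{\mathbb G_m}

\begin{document}

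\title{Classification of Morita equivalences\\ for convolution categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Zvi, Francis and Nadler showed that the convolution category of a cover of a perfect stack $X$ is Morita equivalent to the category $\qc(X)$ of quasicoherent sheaves. We prove a converse, and determine how much of $X$ its Morita class remembers.

For bounded perfect derived stacks of finite type over an algebraically closed field of characteristic zero, every Morita equivalence between $\qc(X)$ and $\qc(Y)$ is given by twisted sheaves on a finite \'etale cover of $X$. We then classify the Morita equivalences between reduced quotient stacks when the generic stabilizers of $X$ have no invariant bivectors, when $X$ is the adjoint quotient of a semisimple group, and when $X$ is the classifying stack of any affine algebraic group. An equivalence exists exactly when $X$ and $Y$ are Fourier dual finite abelian gerbes over a common base. In particular, a reduced quotient stack with trivial generic stabilizers is determined by its sheaves of categories, and a connected affine algebraic group by its categorical representations.
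\end{abstract}

\maketitle

\section{Introduction}

Morita equivalent algebras have isomorphic centers. So for a surjection of finite sets $\wt X\to X$, the Morita class of the algebra of block matrices $\mathbb C[\wt X\times_X\wt X]$ forgets the cover and remembers the base.

Ben-Zvi, Francis and Nadler \cite{BFN2} categorified the first half of this statement. If $\wt X\to X$ is a faithfully flat morphism of perfect stacks, or a proper surjection of smooth ones, then the convolution category $\qc(\wt X\times_X\wt X)$ is Morita equivalent to $\qc(X)$.

Our subject is the second half, which becomes false. If a finite group $K$ acts on a finite abelian group $A$, the Fourier transform gives a Morita equivalence between the representation categories of $A\rtimes K$ and $A^\vee\rtimes K$, and these groups need not be isomorphic. One might expect many more coincidences among stacks of positive dimension, or with infinite stabilizers, once arbitrary stable $\infty$-categories are allowed as bimodules. We will show that for large classes of stacks, finite Fourier duality accounts for all of them.

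\subsection{Statements of classification}

We work over an algebraically closed field $k$ of characteristic zero, with $k$-linear stable presentable $\infty$-categories and continuous functors. A \emph{stack} will be a derived algebraic $1$-stack, almost of finite type over $k$ and with bounded structure sheaf, which is perfect in the sense of \cite{BFN}. In particular its diagonal is affine. We write $G_x$ for the stabilizer group of a geometric point, and $\mathfrak g_x$ for its Lie algebra.

A \emph{Morita equivalence} is an invertible $\qc(X)$--$\qc(Y)$-bimodule. We do not assume that it is compactly generated or has a $t$-structure. It matches the central idempotents of the two sides, so we always take $X$ and $Y$ to be connected.

A \emph{twist} on a stack $W$ is an invertible $\qc(W)$-module. Twists are locally trivial by theorems of Stefanich and To\"en \cite{Ste,Toen}, so they are the categories of sheaves twisted by a gerbe and a $\mathbb Z$-torsor of shifts. They form a group $\mathrm{Br}(W)$.

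\begin{theorem}\label{thm:etale}
Let $X,Y$ be stacks and $\cM$ a Morita equivalence between $\qc(X)$ and $\qc(Y)$. There is a finite \'etale surjection $W\to X$, on whose fibers the stabilizers act transitively, such that the $\qc(X)$-module $\cM$ is a twist on $W$. Consequently $\qc(Y)$ is monoidally equivalent to the convolution category of sheaves on $W\times_XW$ twisted by $\cM\boxtimes\cM^{-1}$.
\end{theorem}

Thus every Morita equivalence comes from a twisted form of the construction of \cite{BFN2}. If one point of $X$ has a connected stabilizer, then $W=X$, and Morita equivalence implies monoidal equivalence.

For a symmetric and geometric answer we turn to \emph{quotient stacks}. By this we mean ordinary algebraic stacks of finite type with affine diagonal on which every coherent sheaf is a quotient of a vector bundle. These are the quotients of quasi-projective schemes by linear actions of affine groups \cite{Gross}, and they are perfect. There are three basic constructions.

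\emph{Fourier transforms.} Let $X\to Z\leftarrow Y$ be gerbes over a quotient stack, banded by finite \'etale commutative group schemes $A$ and $A'$. A twist on $X\times_ZY$ restricts over each $z\in Z(k)$ to a class in $H^2(A_z\times A'_z,k^\times)$, and so gives a commutator pairing
$$
A_z\times A'_z\longrightarrow k^\times.
$$
If these pairings are perfect, we call the twist a Fourier transform, and say that $X$ and $Y$ are \emph{Fourier dual}.

\emph{Shears.} A central copy of $\Gm$ in the inertia of $Y$ amounts to a nontrivial grading $\qc(Y)=\bigoplus_{w\in\mathbb Z}\qc(Y)_w$ compatible with tensor product (we allow $\Gm$ to have a finite kernel). For any such grading, trivial or not, the shear is the autoequivalence acting on $\qc(Y)_w$ by the shift $[w]$. It is monoidal because $w\mapsto k[w]$ is.

\emph{Cocycle equivalences.} Let $C$ be a closed commutative normal subgroup of an affine algebraic group $G$. A $G$-invariant bicharacter of the Cartier dual $C^\vee$ acts on the tensor product of any two representations. This gives a monoidal structure on the identity functor of $\qc(BG)$.

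\begin{theorem}\label{thm:fourier}
Let $X,Y$ be reduced quotient stacks. Suppose that one of the following holds:
\begin{enumerate}
\item $(\wedge^2\mathfrak g_x)^{G_x}=0$ at each geometric generic point $x$ of $X$;
\item $X=G/G$ is the adjoint quotient of a connected semisimple group;
\item $X=BG$ for an arbitrary affine algebraic group $G$.
\end{enumerate}
Then $\qc(X)$ and $\qc(Y)$ are Morita equivalent if and only if $X$ and $Y$ are Fourier dual. Moreover, every Morita equivalence is the composite of a Fourier transform, a shear, and in case (3) a cocycle equivalence.
\end{theorem}

Condition (1) holds if the generic stabilizers are finite, or more generally if their identity components are reductive with center of dimension at most one. It places no restriction on special stabilizers. For arbitrary reduced quotient stacks we obtain a criterion rather than a classification: after a shear, a Morita equivalence has a monodromy, and it is a Fourier transform if that monodromy has finite order (Propositions \ref{prop:shear} and \ref{prop:finite}).

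The closest earlier results concern finite groups and semisimple abelian bimodule categories, where the classification is due to Naidu \cite{Naidu} and Davydov \cite{Dav}; see also \cite{ENO,NR}. Etingof and Gelaki \cite{EG} studied the monoidal structures on the identity functor of the abelian category of representations of an affine algebraic group, and Section \ref{sec:point} is modelled on their use of commutative normal subgroups. The case $X=Y=pt$ of Theorem \ref{thm:etale} is due to Stefanich \cite{Ste}. He also classified the fully dualizable \emph{abelian} categories over a G-ring by gerbes on finite \'etale covers. That classification is false for stable categories, since every smooth proper variety gives a fully dualizable one.

The main step is to rule out such examples. An invertible bimodule is a smooth and proper family of categories over $X$. Using a point of $Y$, we show that every morphism in this family splits on each fiber, and deduce that the fibers are semisimple. This gives $\qc(Y)$ a second $t$-structure. A count of summands in tensor powers, in the manner of Deligne \cite{Del}, lets us compare it with the usual one, and the two turn out to differ by a shear. The remaining argument takes place in an ordinary Drinfeld center. Section \ref{sec:back} collects the general facts that we use.

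\subsection{Applications}

First, we obtain a categorified form of Gabriel's reconstruction theorem \cite{Gab}. In the language of \cite{BFN2}, it recovers a stack from its two-dimensional framed topological field theory, and computes the symmetries of that theory.

\begin{cor}
Let $X$ be a reduced quotient stack whose geometric generic stabilizers have no nontrivial commutative normal subgroups. Any reduced quotient stack $Y$ with $\qc(Y)$ Morita equivalent to $\qc(X)$ is isomorphic to $X$. The group of Morita self-equivalences of $\qc(X)$ is
$$
\mathrm{Br}(X)\rtimes\pi_0\mathrm{Aut}(X).
$$
\end{cor}

\begin{proof}
The generic stabilizers have semisimple identity components, so condition (1) holds. The bands $A,A'$ and all shears must be trivial, so a Morita equivalence is given by an isomorphism and a twist. The twist is recovered as the underlying $\qc(X)$-module, and the isomorphism by Step 2 in the proof of Proposition \ref{prop:finite}.
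\end{proof}

Next, consider affine algebraic groups $K\subset G$ and $K'\subset G'$. By \cite{BFN2}, the Hecke category $\qc(K\backslash G/K)$ is Morita equivalent to $\qc(BG)$. For $K=1$ its modules are the categories with an algebraic action of $G$. Theorem \ref{thm:fourier}(3) and Proposition \ref{prop:connected} give all coincidences among these Morita classes.

\begin{cor}
The categories $\qc(K\backslash G/K)$ and $\qc(K'\backslash G'/K')$ are Morita equivalent if and only if there are finite commutative normal subgroups $A\subset G$ and $A'\subset G'$, an isomorphism $G/A\simeq G'/A'$, and a central extension of $G\times_{G/A}G'$ by $\Gm$ whose commutator pairs $A$ and $A'$ perfectly. If $G$ is connected, this happens if and only if $G\simeq G'$.
\end{cor}

Finally, $\qc(G/G)$ is Morita equivalent to the convolution category $\qc(\mathcal St/G)$ of the Steinberg stack \cite{BFN2}. Theorem \ref{thm:fourier}(2) and Proposition \ref{prop:connected} show that this description is unique.

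\begin{cor}
Let $G$ be connected and semisimple. Then $G/G$ is the only reduced quotient stack $Y$ for which $\qc(Y)$ is Morita equivalent to $\qc(\mathcal St/G)$.
\end{cor}

\section{Finiteness via split morphisms}

Let $\cM$ be a Morita equivalence, with $\qc(X)$ acting on the left and $\qc(Y)$ on the right, and let $\cM'$ be its inverse. Choose the equivalences
$$
\langle-,-\rangle:\cM\ot_{\qc(Y)}\cM'\xrightarrow{\sim}\qc(X),\qquad
[-,-]:\cM'\ot_{\qc(X)}\cM\xrightarrow{\sim}\qc(Y)
$$
to form an adjoint equivalence. Then there is a natural equivalence
\begin{equation}\label{eq:assoc}
\langle m_1,\mu\rangle\cdot m\simeq m_1\cdot[\mu,m].
\end{equation}
Moreover $\cM'$ is the $\qc(X)$-linear dual of $\cM$, and the action identifies $\qc(Y)$ with
$$
\cH=\End_{\qc(X)}(\cM).
$$

\begin{lemma}
The $\qc(X)$-module $\cM$ is smooth and proper.
\end{lemma}

\begin{proof}
The coevaluation $\qc(X)\to\cH\simeq\qc(Y)$ is monoidal, so it preserves perfect objects and has a continuous right adjoint. The composite
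$$
\cM\ot\cM'\xrightarrow{q}\cM\ot_{\qc(X)}\cM'\xrightarrow{\mathrm{ev}}\qc(X)
$$
is the projection to $\cM\ot_{\qc(Y)}\cM'$. By \S\ref{sec:rigid}, its right adjoint $q^R\mathrm{ev}^R$ is continuous, while $q^R$ is continuous and conservative. Hence $\mathrm{ev}^R$ is continuous.
\end{proof}

\subsection{Semisimplicity of the fibers}

Fix $x\in X(k)$ and let $\cN=\cM_x=\Mod_k\ot_{\qc(X)}\cM$. It is smooth and proper over $k$, and it is nonzero since $\cM$ is invertible. The morphism $x$ is affine, so $x^*:\cM\to\cN$ has a continuous conservative right adjoint $x_*$.

Call a morphism $f$ in the homotopy category \emph{split} if $f=fvf$ for some $v$. Equivalently, $f$ is a split epimorphism followed by a split monomorphism. We denote the intermediate object by $\im f$. Additive functors preserve split morphisms and their images, and a direct summand of a split morphism is split. Write $\Add(n)$ for the class of retracts of direct sums of shifts of an object $n$.

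\begin{lemma}\label{lem:split}
For every morphism $f$ in $\cM$, the morphism $x^*f$ is split. The class $\cP=\Add(\im x^*f)$ is the same for all $f$ with $x^*f\ne0$. For some such $f$, the object $N_0=\im x^*f$ is a compact generator of $\cN$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:points}, there are $m_0\in\cM$ and a field-valued point $y:\Spec\kappa\to Y$ such that $m_1=m_0\cdot y_*\kappa$ has $x^*m_1\neq0$. The objects $[\mu,m]$ generate $\qc(Y)$, so by \eqref{eq:assoc} there is a $\mu$ with $V=x^*\langle m_1,\mu\rangle\neq0$. By \eqref{eq:assoc} and the projection formula,
$$
V\ot_k x^*m\simeq x^*\big(m_0\cdot y_*y^*[\mu,m]\big)
$$
naturally in $m$. So $V\ot x^*$ is a composite of continuous functors
$$
\cM\xrightarrow{h}\Mod_\kappa\xrightarrow{h'}\cN.
$$
Every morphism in $\Mod_\kappa$ is split. Hence $V\ot x^*f$ is split, and therefore so is $x^*f$. Taking images gives $V\ot\im x^*f\simeq h'(\im h(f))$. If this is nonzero, then $\Add(\im x^*f)=\Add(h'(\kappa))$.

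By \S\ref{sec:compact} there is a compact morphism $f$ with $x^*f\neq0$, and $x^*f$ is again compact. The identity of $N_0=\im x^*f$ factors through $x^*f$, so $N_0$ is compact. Taking identity morphisms shows that $\cP$ contains every $x^*m$, so $N_0$ generates.
\end{proof}

Thus $\cN$ is the category of modules over a smooth and proper dg algebra. In particular its compact objects satisfy the Krull--Schmidt theorem.

\begin{prop}\label{prop:fiber}
There is an equivalence $\cN\simeq\Mod_k^{\,r}$ for which the $r$ basis objects form a single orbit of $G_x(k)$.
\end{prop}

\begin{proof}
Write $G=G_x$ and $pt\times_Xpt=\Spec R$. The algebra $R$ is connective, $H^0(R)=\cO(G)$ is reduced, and each $H^i(R)$ is finite over $\cO(G)$. The two projections identify the base change of $\cM$ to $\Spec R$ with $\cN\ot\Mod_R$ in two ways. Pulling back along one and using the other gives a coaction
$$
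a:\cN\longrightarrow\cN\ot\Mod_R.
$$
We have $a(x^*m)\simeq x^*m\ot R$ naturally in $m$. By base change, the object of $\cN$ underlying $a(n)$ is $x^*x_*n$. The specialization of $a(n)$ at $g\in G(k)$ is the translate $gn$. For compact $n,n'$ we have
\begin{equation}\label{eq:ext}
\Ext^*_R(n\ot R,n'\ot R)=\Ext^*(n,n')\ot H^*(R).
\end{equation}

Taking images gives $a(N_0)\simeq N_0\ot R$. So $G(k)$ permutes the finitely many isomorphism classes of indecomposable summands of $N_0$. Let $n_1,\dots,n_r$ be one orbit, and put $N=\bigoplus n_i$. No $n_i$ is a nonzero shift of an $n_j$, since the orbit would then be infinite.

\emph{Step 1: $a(N)$ is a retract of $N^{\oplus t}\ot R$ for some $t$.}
Let $\Lambda=\Ext^0_R(a(N),a(N))$, and let $I\subset\Lambda$ be the ideal of maps that factor through some $N^{\oplus t}\ot R$. Both $a(N)$ and $N\ot R$ are summands of $N_0\ot R$. So \eqref{eq:ext} shows that $\Lambda$ is finite over $\cO(G)$, and that for each $g\in G(k)$ the map
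$$
\Lambda/\mathfrak m_g\Lambda\longrightarrow\Ext^0(gN,gN)
$$
has nilpotent kernel. It also shows that an isomorphism $gN\simeq N$ and its inverse lift to maps between $a(N)$ and $N\ot R$. Their composite lies in $I$ and is a unit modulo $\mathfrak m_g$. By Nakayama's lemma $I=\Lambda$, as claimed.

It follows that the nonzero object $x^*x_*N$ lies in $\Add(N)$. By Lemma \ref{lem:split}, $\cP=\Add(N)$, and $N$ generates $\cN$.

\emph{Step 2: the algebra $E=\Ext^*(N,N)$ has $E^{>0}=0$ and $E^0=k^r$.}
Let $J$ be the graded radical of $E$. It is nilpotent, and $E/J=k^r$ sits in degree zero. Suppose that $J^d\neq0$ for some $d\geq0$. Take $d$ maximal and $0\neq u\in J^d$.

Through the retraction of Step 1, $a(u)$ becomes a $t\times t$ matrix $w$ of degree $d$ over $E\ot H^*(R)$. Since $E^{>d}=0$ and $R$ is connective, its entries lie in $E^d\ot\cO(G)$. Their values at $g$ factor through the radical morphism $g(u)$, so they lie in $J^d$. As $G$ is reduced, the entries lie in $J^d\ot\cO(G)$.

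Consider the action of $w$ on the free right $E$-module
$$
P=\Ext^*_{\cN}(N,N^{\oplus t}\ot R).
$$
We have shown that $w(P)\subset PJ$. On the other hand, $x^*x_*u$ is split by Lemma \ref{lem:split}, so $w=wvw$ for an $E$-linear map $v$. Hence $w(P)\subset PJ^n$ for all $n$, and the matrix $w$ vanishes. Specializing $a(u)=0$ at the identity gives $u=0$, a contradiction.

\emph{Step 3: $E^{<0}=0$.}
The Serre functor $S$ of $\cN$ is the base change of a $\qc(X)$-linear endofunctor of $\cM$. It therefore preserves the objects $x^*m$, and hence $\cP$. So $Sn_1\simeq n_j[e]$ for some $j$ and $e$. Since $S$ is an autoequivalence commuting with each $g$, we get $SN\simeq N[e]$. By Serre duality,
$$
E^i\simeq(E^{e-i})^*.
$$

By Step 2 the dg algebra $\cE=\End(N)$ is connective, so $\cN=\Mod_\cE$ has a standard $t$-structure. The module $\Sigma=H^0(\cE)$ is finite dimensional, hence compact by smoothness. Since $SN\simeq N[e]$, we have $S\Sigma\simeq\Sigma'[e]$ with $\Sigma'$ in the heart. Serre duality provides a nonzero map $\Sigma\to\Sigma'[e]$, so $e\geq0$. Therefore $E^i=0$ for $i<0$, and $\cE\simeq k^r$.
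\end{proof}

\subsection{The finite \'etale cover}

\begin{proof}[Proof of Theorem \ref{thm:etale}]
Let $u:\qc(X)\to\cH$ be the coevaluation. By \S\ref{sec:rigid}, its right adjoint $u^R$ preserves compact objects and commutes with base change. So the $E_2$-algebra $\cA=u^R(\mathrm{id})$ is a perfect complex on $X$. Its fibers at $k$-points are the algebras $k^r$, by Proposition \ref{prop:fiber}. Thus $\cA$ is finite \'etale, and is canonically commutative \cite[\S7.5]{HA}. Put $W=\Spec_X\cA$. The action of $\cA$ on the identity functor makes $\cM$ a $\qc(W)$-module. Stabilizers act transitively on the fibers over $k$-points, and so over all geometric points by Chevalley's theorem.

Invertibility can be checked on a smooth affine chart $U\to X$ over which $W$ splits. There $\cM_U=\prod\cM_i$, where each $\cM_i$ is smooth and proper with fibers $\Mod_k$. The coevaluation $u_i:\qc(U)\to\End_{\qc(U)}(\cM_i)$ is fully faithful, because $u_i^Ru_i\cO_U=\cO_U$. Its target is a direct factor of $\cH_U$, which is the category of modules over an algebra in $\qc(Y)$. So the target is compactly generated.

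For a compact object $K$ of the target, the cone of $u_iu_i^RK\to K$ is compact and vanishes at every $k$-point of $U$. By properness its endomorphisms form a perfect complex with zero fibers, so the cone is zero. Hence $u_i$ is an equivalence and $\cM_i$ is invertible.
\end{proof}

\section{Vector bundles via tensor powers}

From now on $X$ and $Y$ are reduced quotient stacks. We identify $\qc(Y)$ with $\cH$.

A \emph{frame} is a smooth morphism $U\to X$ from a connected affine scheme, together with an equivalence $\cM_U\simeq\qc(U)^r$. Frames cover $X$ by Theorem \ref{thm:etale}. In a frame, an object $K\in\qc(Y)$ is a matrix $(K_{ij})$ of complexes on $U$. Tensor products are matrix products, $K$ is perfect exactly when its entries are, and its dual is then the dual transpose.

The diagonal matrices form a monoidal direct factor $\qc(W)\subset\qc(Y)$. We write $K^\Delta$ for the diagonal summand of $K$.

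\subsection{Comparison of dimensions}

Let $K$ be perfect. For a geometric point $y$ of $Y$, put $d_y(K)=\dim H^*(y^*K)$. For a geometric point $x$ of $X$, the matrix of integers $\dim H^*(x^*K_{ij})$ is invariant under the transitive action of $G_x$ on the indices. So all of its row and column sums are equal. Call their common value $d_x(K)$.

Both $d_x$ and $d_y$ are additive on direct sums and multiplicative on tensor products. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
d_x\big((K\ot K^\vee)^\Delta\big)\geq d_x(K)^2/r.
\end{equation}

Call geometric points $x,y$ over the same field \emph{partners} if the fiber $\cM_{x,y}$ is nonzero. By Lemma \ref{lem:points}, every geometric point of either stack has a partner after a field extension.

\begin{lemma}\label{lem:dim}
If $x$ and $y$ are partners, then $d_x=d_y$.
\end{lemma}

\begin{proof}
The functor $y^*:\cM_x\to\cM_{x,y}$ is nonzero and $G_x$-equivariant. So it kills no basis object, and hence no nonzero object. It turns the action of $K$ into tensor product with $y^*K$. Thus $d_x(K)=0$ if and only if $d_y(K)=0$.

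Let $d=d_y(K)$, and decompose $K^{\ot n}=\bigoplus_\lambda S_\lambda(K)^{\oplus f_\lambda}$ into Schur functors on $Y$. Since $S_\lambda(K)\ot S_\lambda(K^\vee)$ is a summand of $\mathrm{Sym}^n(K\ot K^\vee)$, we have $d_y(S_\lambda K)\leq(n+1)^{d^2}$. Therefore
$$
d_x(K)^n\ \geq\sum_{d_y(S_\lambda K)>0}f_\lambda\ \geq\ d^n/(n+1)^{d^2}.
$$
Letting $n$ grow gives $d_x\geq d_y$.

On $\Perf(W)$, the function $d_x$ is the fiber dimension at any point of $W$ over $x$. The same argument, with the Schur functors of $W$, gives $d_y\geq d_x$ on $\Perf(W)$. For general $K$, apply this and \eqref{eq:CS} to get
$$
d_y(K)^{2n}\geq d_y\big((K^{\ot n}\ot K^{\vee\ot n})^\Delta\big)\geq d_x(K)^{2n}/r.
$$
Hence $d_y\geq d_x$.
\end{proof}

Say that a perfect $K$ has \emph{constant rank} $d(K)$ if $d_y(K)$ is independent of $y$, or equivalently if $d_x(K)$ is independent of $x$. By semicontinuity and reducedness, this means that the cohomology sheaves of $K$ on $Y$ are vector bundles. For the same reason, it means that the cohomology sheaves of all the $K_{ij}$ are vector bundles.

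\subsection{Comparison of $t$-structures}

The vector bundles on $Y$ generate $\qc(Y)$, and we have just seen that their supports in $W\times_XW$ are open and closed. Fix one whose support is all of $W\times_XW$. In a frame, let $t_{ij}$ be the top cohomological degree of its $(i,j)$ entry. Call the frame \emph{balanced} if $\sum_jt_{ij}$ is independent of $i$.

By Proposition \ref{prop:fiber}, we can shift the basis objects of any frame so that they form a $G_x$-orbit at a chosen $k$-point. The frame is then balanced. Shifting the basis objects by integers $s_i$ changes $t_{ij}$ by $\pm(s_i-s_j)$. So two balanced frames differ locally by a permutation, line bundles, and a common shift.

The entrywise $t$-structures in balanced frames therefore glue to a second $t$-structure on $\qc(Y)$, with truncations $\tau^X_{\leq w}$. An \emph{$X$-bundle} will be an object whose entries in balanced frames are vector bundles. A \emph{$Y$-bundle} will be an ordinary vector bundle on $Y$.

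Let $\cZ$ be the category of bimodule endofunctors of $\cM$. It is the Drinfeld center of both $\qc(X)$ and $\qc(Y)$, compatibly with the $E_2$-monoidal structures. An object $c\in\cZ$ has underlying objects $c_X\in\qc(X)$ and $c_Y\in\qc(Y)$, with
\begin{equation}\label{eq:central}
c_X\cdot m\simeq c(m)\simeq m\cdot c_Y.
\end{equation}
We call $\cM$ \emph{flat} if, for all $c$, the object $c_X$ is a vector bundle exactly when $c_Y$ is.

\begin{prop}\label{prop:shear}
Every Morita equivalence between reduced quotient stacks becomes flat after composition with a shear of $\qc(Y)$.
\end{prop}

\begin{proof}
Call a triangle $K'\to K\to K''$ of objects of constant rank \emph{short exact} if $d(K)=d(K')+d(K'')$. For either $t$-structure, this says that the connecting maps on cohomology vanish. Consequently the truncation triangles of an object of constant rank, for either $t$-structure, are short exact. Also, if the middle term of a short exact triangle is an $X$-bundle, or a $Y$-bundle, then so are the outer terms.

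Say that a $Y$-bundle $F$ has \emph{weight} $w$ if $F[w]$ is an $X$-bundle. We then give $F[w]$ weight $w$ as well. By the above, any $Y$-bundle $F$ is filtered by the subbundles $\tau^X_{\leq w}F$, with graded pieces of weight $w$. We claim that
\begin{equation}\label{eq:orth}
\Ext^*(F,F')=0\quad\text{if $F,F'$ have weights $a\neq b$.}
\end{equation}

Suppose first that $a<b$. The functor $\tau^X_{\leq a}$ preserves $Y$-bundles and their short exact sequences. Applying it termwise to complexes of vector bundles gives an exact endofunctor of $\Perf(Y)$ with a map to the identity (\S\ref{sec:vect}). This map is invertible on $F$, while the functor kills all shifts of $F'$. So \eqref{eq:orth} holds in this case.

If $K$ is an $X$-bundle, its $i$th cohomology sheaf on $Y$ has weight $-i$. The case just proved makes its Postnikov tower split. So $K$ is a direct sum of $X$-bundles that each have a weight.

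Now suppose that $a>b$, and put $K=F[a]$ and $K'=F'[b]$. For $n\leq0$ we have $\Ext^n(K,K')=\Ext^{n+b-a}(F,F')=0$. In particular there are no nonzero maps, in either direction, between $X$-bundles of different weights.

For $n>0$, a class $\xi\in\Ext^n(K,K')$ is a cohomology class on $X$ with coefficients in the internal Hom from $K$ to $K'$, which is a vector bundle. So $\xi$ is killed by some surjection of vector bundles $V\to\cO_X$. The weight $a$ summand of $V\cdot K$ surjects onto $K$, and its kernel $K_1$ is an $X$-bundle of weight $a$. The class $\xi$ comes from $\Ext^{n-1}(K_1,K')$, which vanishes by induction on $n$. This proves \eqref{eq:orth}.

Weights add under tensor product, so they define a grading of $\qc(Y)$. After composing the action with the corresponding shear, the $X$-bundles and the $Y$-bundles coincide.

To check flatness, suppose that one of $c_X,c_Y$ is a vector bundle. Then $c$ is dualizable by \S\ref{sec:rigid}, so both are perfect. Fix $x\in X(k)$. Apply \eqref{eq:central} to the morphism $f$ of Lemma \ref{lem:split}, restrict to $x$ and take images. This gives
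$$
x^*c_X\ot N_0\simeq N_0\cdot c_Y.
$$
As $N_0$ is $G_x$-invariant, it equals $V_0\ot\bigoplus n_i$ for a nonzero finite dimensional graded vector space $V_0$. Cancelling the Poincar\'e polynomial of $V_0$, we see that $x^*c_X$ lies in degree zero exactly when the entries of $c_Y$ in a balanced frame do so at $x$. Hence $c_X$ is a vector bundle exactly when $c_Y$ is an $X$-bundle.
\end{proof}

\section{Fourier duality via monodromy}

We begin with the easy direction of Theorem \ref{thm:fourier}.

\begin{prop}\label{prop:easy}
Let $X\to Z\leftarrow Y$ be gerbes with finite commutative bands $A,A'$. A twist $\cL$ on $X\times_ZY$ is a Morita equivalence if and only if it is a Fourier transform.
\end{prop}

\begin{proof}
The module $\cL$ is dualizable over $\qc(X)$. It is an invertible bimodule exactly when the functors
$$
\cL\ot_{\qc(Y)}\cL^\vee\to\qc(X),\qquad \qc(Y)\to\cL^\vee\ot_{\qc(X)}\cL
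$$
are equivalences. They are $\qc(Z)$-linear, so this condition is stable under base change and smooth local on $Z$.

On a small enough chart $S\to Z$ the gerbes are trivial, and $\cL$ is given by a class in $H^2(A\times A',\cO(S)^\times)$. After extracting roots of units, this class comes from $H^2(A\times A',k^\times)$. So we may assume $Z=pt$.

Under the Morita equivalences of $\qc(BA)$ and $\qc(BA')$ with the group algebras $\qc(A)$ and $\qc(A')$, the bimodule becomes $\Mod_k$. The action functor
$$
\qc(A)\longrightarrow\End_{\qc(A')}(\Mod_k)=\qc(BA')
$$
sends $a\in A$ to the character of $A'$ given by the commutator pairing. The bimodule is invertible exactly when this functor is an equivalence \cite[\S4.1]{ENO}, that is, when the pairing is perfect.
\end{proof}

\subsection{Finite monodromy}

Let $\cM$ be flat, and let $\cB\subset\cZ$ consist of the objects $c$ for which $c_X$ is a vector bundle. By \S\ref{sec:vect}, $\cB$ is the ordinary Drinfeld center of the category $\Vect(X)$ of vector bundles. By flatness it is also that of $\Vect(Y)$. It contains both as full symmetric subcategories.

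Write $\beta_{c,c'}$ for the double braiding. An object $c$ lies in $\Vect(X)$ exactly when $\beta_{V,c}=1$ for all $V\in\Vect(X)$, and likewise for $Y$. The \emph{monodromy} of $\cM$ is the family
$$
\beta_{V,F},\qquad V\in\Vect(X),\quad F\in\Vect(Y).
$$
It has \emph{finite order} if $\beta_{V,F}^\ell=1$ for some $\ell>0$ and all $V,F$.

For $c\in\cB$, the automorphisms $\beta_{V,c}$ of $V\ot c_X$ are natural and multiplicative in $V$. Their matrix coefficients in $\mathcal End(c_X)$ commute, by naturality for the symmetry of $\Vect(X)$. By Tannaka duality they make $c_X$ a sheaf on the inertia group scheme $I_X\to X$, and $\beta_{V,c}$ is the action on $V$ of the tautological element of $I_X$. Tensor product in $\cB$ is convolution. This is the elementary part of the description of the center by the loop space in \cite{BFN}.

Let $F,F'\in\Vect(Y)$, and let $g,g'$ be the tautological elements for $F_X$ and $F'_X$. The equation $\beta_{F,F'}=1$ says that on $F_X\ot F'_X$,
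\begin{equation}\label{eq:isotropic}
(\text{action of $g'$ on $F_X$})\circ(\text{action of $g$ on $F'_X$})=1.
\end{equation}
The left factor commutes with all functions of $g'$, and the right factor conjugates $g'$ by $g$. Hence
\begin{equation}\label{eq:commute}
gg'=g'g
\end{equation}
on the scheme-theoretic support of $F_X\ot F'_X$ in $I_X\times_XI_X$.

\begin{prop}\label{prop:finite}
A flat Morita equivalence with monodromy of finite order is a Fourier transform.
\end{prop}

\begin{proof}
\emph{Step 1: the bands.}
Let $R$ be the henselization of a smooth chart of $X$ at a $k$-point $x$. Over $R$, each $F_X$ is a direct sum of free modules $F_a$, where $F_a$ has finite local support in $I_X$ with closed point $a\in G_x(k)$.

Consider two such summands $F_a$ and $F'_a$ with the same $a$. On the support of $F_a\ot F'_a$, the elements $g$ and $g'$ commute, have order dividing $\ell$, and agree at the closed point. So $g^{-1}g'$ has finite order and is trivial at the closed point. In characteristic zero this forces $g=g'$. Thus every function $\varphi$ on $I_X$ satisfies $\varphi\ot1=1\ot\varphi$ on $F_a\ot F'_a$, and so acts on both factors by the same scalar in $R$.

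Therefore $F_a$ is supported on a section of $I_X$ over $R$ that depends only on $a$. In particular the support of $F_X$ is finite \'etale over $X$. As $F$ varies, the elements $a$ form a commutative subgroup of $G_x(k)$ killed by $\ell$, which is finite. Since $X$ is connected, there is a largest support, and it is a finite \'etale commutative subgroup $A\subset I_X$. Exchanging $X$ and $Y$ gives $A'\subset I_Y$.

\emph{Step 2: the base.}
Let $X\to Z$ and $Y\to Z'$ be the rigidifications along $A$ and $A'$ \cite[Appendix A]{AOV}. They have affine diagonal, and pushforward to them is exact and preserves vector bundles, so they are quotient stacks.

A bundle $V\in\Vect(X)$ lies in $\Vect(Y)$ exactly when all $\beta_{V,F}$ are trivial, that is, when $A$ acts trivially on $V$. By this and the symmetric statement,
$$
\Vect(Z)=\Vect(X)\cap\Vect(Y)=\Vect(Z')
$$
inside $\cB$. This symmetric monoidal identification is exact in both directions, since it is induced by the exact functors $V\mapsto V_Y$ and $F\mapsto F_X$. By Tannaka duality it comes from an isomorphism $Z\simeq Z'$.

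The two $E_2$-monoidal functors $\qc(Z)\to\cZ$, through $\qc(X)$ and through $\qc(Y)$, now agree on vector bundles as braided functors to the ordinary category $\cB$. So they agree, by \S\ref{sec:vect}. An $E_2$-monoidal functor from $\qc(Z)$ to the center of $\cH$ is a $\qc(Z)$-algebra structure on $\cH$ \cite[\S5.3.1]{HA}. Hence $\qc(Y)\to\End_{\qc(X)}(\cM)$ is a map of $\qc(Z)$-algebras. This makes $\cM$ a module over
$$
\qc(X)\ot_{\qc(Z)}\qc(Y)\simeq\qc(L),\qquad L=X\times_ZY.
$$

\emph{Step 3: $\cM$ is a twist on $L$.}
Take a smooth affine chart $S\to Z$ over which the gerbes and their bands are trivialized, and such that the resulting map $S\to X$ carries a frame. The base change of $\cM$ along $S\to L$ is the category of modules in $\qc(S)^r$ over the regular representation $\cO(A')\in\qc(S\times BA')$. It is therefore the category of modules over a perfect $\cO_S$-algebra. By \S\ref{sec:twists}, it is invertible provided its fibers at $k$-points are $\Mod_k$.

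Such a fiber, over $z\in Z(k)$, is the category of equivariant objects for an action of the finite group $(A'_z)^\vee$ on $\Mod_k^{\,r}$. So it is $\Mod_k^{\,s}$ for some $s$, and we must show that $s=1$.

The base change $\cM_z$ along $z$ is a Morita equivalence between $\qc(BA_z)$ and $\qc(BA'_z)$. Let $\cZ_z$ be their common center, which is semisimple. The Hochschild cohomology $k^s$ of our fiber is a representation of $A_z\times A'_z$. Its isotypic components are the spaces $\Hom_{\cZ_z}(\chi,\chi')$, for characters $\chi$ of $A_z$ and $\chi'$ of $A'_z$. Such a space is $k$ if $\chi\simeq\chi'$ in $\cZ_z$, and is zero otherwise.

Suppose that $\chi\simeq\chi'$. Then $\chi$ has trivial double braiding with all of $\qc(BA'_z)$. Monodromy commutes with base change along $z$, since it can be computed in the relative center $\End_{\qc(L)}(\cM)$, which maps to both $\cZ$ and $\cZ_z$. Choose $V$ whose restriction to $BA_z$ contains $\chi$, and $F$ such that $F_X$ has support $A$. Then $\beta_{V,F}$ acts on $\chi\ot F_a$ by $\chi(a)$, for every $a\in A_z$. So $\chi$ is trivial, and then so is $\chi'$. Hence $s=1$.

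Thus $\cM$ is a twist on $L$, and Proposition \ref{prop:easy} applies.
\end{proof}

\subsection{Monodromy at a point}\label{sec:point}

The Cartier dual $C^\vee$ of a commutative affine algebraic group is an ind-finite group scheme. It is the product of the character group of $C$ with a formal vector group. Finite dimensional representations of $C$ are sheaves of finite length on $C^\vee$, and a bicharacter of $C^\vee$ acts on a tensor product of two of them by multiplication.

\begin{prop}\label{prop:point}
Let $\cM$ be flat and let $x$ be a geometric point of $X$.
\begin{enumerate}
\item The common kernel $D\subset G_x$ of the representations $x^*F_X$, for $F\in\Vect(Y)$, is finite.
\item There are a closed commutative normal subgroup $C\subset G_x$ containing the supports of all $x^*F_X$, an integer $n>0$, and a $G_x$-invariant skew bicharacter $\theta$ of $C^\vee$, such that $\beta_{V,F}^{\,n}=\theta$ on $x^*V\ot x^*F_X$ for all $V,F$.
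\end{enumerate}
\end{prop}

\begin{proof}
(1) Exchange the roles of $X$ and $Y$. We get a finite \'etale cover $W'\to Y$, of degree $r'$ say, with $\qc(W')$ the diagonal factor of $\qc(X)$. The functor $F\mapsto F_X$ is pullback to $W'$.

Every perfect complex $K$ on $W'$ is a summand of the pullback of a bounded complex of vector bundles on $Y$. So $D$ acts trivially on $H^*(x^*K)$. Let $V\in\Vect(X)$ and $P=x^*V$. By \eqref{eq:CS} and Lemma \ref{lem:dim}, applied to $V^{\ot m}$ with the roles exchanged,
\begin{equation}\label{eq:inv}
\dim\big((P\ot P^*)^{\ot m}\big)^D\geq(\dim P)^{2m}/r'\qquad\text{for all }m.
\end{equation}

Choose $V$ so that $P$ is faithful and has a trivial summand. If $D$ is infinite, it contains $\Gm$ or $\mathbb G_a$. In the second case, extend the action of $\mathbb G_a$ on $P$ to $SL_2$. In both cases the left side of \eqref{eq:inv} is at most the total multiplicity of the weights $0$ and $1$ for a non-scalar action of $\Gm$ on $P$. If $\chi$ is the character of that action, each multiplicity is at most
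$$
\int_0^1|\chi(e^{2\pi it})|^{2m}\,dt=o\big((\dim P)^{2m}\big).
$$
This contradicts \eqref{eq:inv}.

(2) The supports of the $x^*F_X$ are finite subschemes of $G_x$. They are stable under conjugation, and they commute with each other by the argument for \eqref{eq:commute}. Let $C$ be the closed subgroup that they generate.

Each $x^*F_X$ is a sheaf on $C$ with a commuting action of $C$, hence a sheaf of finite length on $C\times C^\vee$. The union $\Gamma\subset C\times C^\vee$ of their supports is a $G_x$-stable ind-finite subgroup, because $\Vect(Y)$ is closed under sums, tensor products and duals. Equation \eqref{eq:isotropic} becomes
\begin{equation}\label{eq:skew}
\chi(g')\chi'(g)=1\qquad\text{for }(g,\chi),(g',\chi')\in\Gamma.
\end{equation}

The annihilator in $C$ of the image of $\Gamma\to C^\vee$ is the finite group $D\cap C$. Let $e$ be its order. By Cartier duality $e$ kills the cokernel of $\Gamma\to C^\vee$. By \eqref{eq:skew} the kernel lies in $D\cap C$, so $e$ kills it too. We can thus define a $G_x$-equivariant homomorphism
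$$
\rho:C^\vee\to C,\qquad \rho(\chi)=g^e\quad\text{whenever }(g,\chi^e)\in\Gamma.
$$
The bicharacter $\theta(\chi',\chi)=\chi'(\rho(\chi))$ is skew by \eqref{eq:skew}. On $\Gamma$ we have $\rho(\chi)=g^{e^2}$. Since $\beta_{V,F}$ is the action of $g$ on $x^*V$, the assertion holds with $n=e^2$.
\end{proof}

Write $C$ as the product of a diagonalizable group and a vector group. Then the bicharacters of $C^\vee$ are seen to form a commutative affine algebraic group with Lie algebra $\mathfrak c\ot\mathfrak c$ (compare \cite[\S3]{EG}). The $G_x$-invariant skew ones form a closed subgroup $\Theta$ with Lie algebra $(\wedge^2\mathfrak c)^{G_x}$.

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Fourier transforms are Morita equivalences by Proposition \ref{prop:easy}. Conversely, by Proposition \ref{prop:shear} we may assume that $\cM$ is flat. By Proposition \ref{prop:finite} it remains to arrange that the monodromy has finite order. Since $X$ is reduced, this can be checked at its finitely many generic points. We use the notation of Proposition \ref{prop:point} at such a point.

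In case (1), the group $\Theta$ has zero Lie algebra. So it is finite, and $\theta$ has finite order.

In case (2), let $T\subset G$ be a maximal torus with character lattice $\Lambda$. Take for $x$ the geometric generic point of $T$, whose stabilizer is $T$, and pull $\theta$ back to $\Lambda$. Over $T$, the bundles $V$ and $F_X$ split into weight bundles $V_\lambda$ and $F_\mu$. By Proposition \ref{prop:point}(1), the weights $\mu$ that occur form a subgroup $\Lambda'\subset\Lambda$ of finite index, and it is stable under the Weyl group.

The automorphism $\beta_{V,F}^{\,n}$ is defined over all of $T$, and is equivariant for the normalizer of $T$. It acts on $V_\lambda\ot F_\mu$ generically by the scalar $\theta(\lambda,\mu)$, which must therefore be a unit on $T$. So $\theta$ restricts to a skew, Weyl equivariant pairing
$$
\Lambda'\times\Lambda'\longrightarrow\cO(T)^\times=k^\times\times\Lambda.
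$$
The nonzero exterior powers of an irreducible reflection representation are irreducible and pairwise nonisomorphic, by a theorem of Steinberg \cite[Ch.~V, \S2, Ex.~3]{Bou}. Decomposing $G$ into simple factors, we see that $\wedge^2\Lambda_{\mathbb Q}$ has no constituent in common with $\mathbb Q\oplus\Lambda_{\mathbb Q}$. Hence $\theta$ has finite order on $\Lambda'$, and so on $\Lambda$.

In case (3), take $x$ to be the base point. Some power $\theta^m$ lies in the identity component of $\Theta$, which is divisible. Choose $j\in\Theta$ with $j^{2mn}=\theta^{-m}$. Composing $\cM$ with the cocycle equivalence attached to $j$, in the appropriate direction, preserves flatness. It multiplies $\beta_{V,F}$ by
$$
j(\chi',\chi)\,j(\chi,\chi')^{-1}=j^2(\chi',\chi).
$$
Both $\beta_{V,F}$ and $j^2$ act as functions on $C^\vee\times\Gamma$, so they commute. The new monodromy has order dividing $mn$.
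\end{proof}

\begin{prop}\label{prop:connected}
Let $X$ be either $BG$ with $G$ connected, or $G/G$ with $G$ connected and semisimple. Then every Fourier dual $Y$ of $X$ is isomorphic to $X$.
\end{prop}

\begin{proof}
In both cases $X$ has a point $x$ with stabilizer $G$. The group $A_x$ is finite and normal in $G$, hence central. In a family of elements of $G$ of a given finite order, the conjugacy class is locally constant. So $A$ is the constant subgroup $A_x\times X$ of $I_X$. By duality $A'$ is constant on $L=X\times_ZY$.

Each $b\in A'$ is then an automorphism of the identity of $L$. It acts on the twist by tensor product with a line bundle $P_b$, and $P_{bb'}\simeq P_b\ot P_{b'}$. Stabilizers act on the fibers of $P_b$ through their commutator pairing with $b$. Write $A'$ as a product of cyclic groups, and trivialize the corresponding powers of the line bundles attached to their generators. This gives a torsor $L'\to L$ under $(A')^\vee$.

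The group $A$ acts simply transitively on the fibers of this torsor, so $L'\to Y$ is an isomorphism. The fibers of $L'\to X$ are the quotient stacks $(A')^\vee/A'$, where $A'$ acts through its commutator pairing with itself. The group $A_x$, and hence the connected group $G$, acts transitively on the finite set of orbits. So $A'\to(A')^\vee$ is surjective, and thus bijective. This holds at $x$, and so everywhere by connectedness. Therefore $L'\to X$ is an isomorphism too.
\end{proof}

\section{Stacks and module categories}\label{sec:back}

Here we record the general results used above.

\subsection{Descent}
Our stacks are $1$-affine by Gaitsgory's theorem \cite[Theorem 2.2.6]{Gai}. Thus $\qc(X)$-modules are the same as sheaves of categories on $X$, and they satisfy smooth descent. We also use the equivalence $\qc(X)\ot_{\qc(Z)}\qc(Y)\simeq\qc(X\times_ZY)$ of \cite{BFN}.

\begin{lemma}\label{lem:points}
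The objects $y_*\kappa$, for field-valued points $y:\Spec\kappa\to Y$, generate $\qc(Y)$ under colimits and shifts.
\end{lemma}

\begin{proof}
They generate an ideal, by the projection formula. Let $p:U\to Y$ be a smooth affine cover. Since $U$ is noetherian and bounded, its residue fields generate $\qc(U)$ \cite{Nee}. So the ideal contains $p_*\cO_U$. The quotient by the ideal then has zero base change to $U$, and it vanishes by descent.
\end{proof}

\subsection{Rigidity}\label{sec:rigid}
The category $\cC=\qc(X)$ is rigid. This has the following consequences \cite[Ch.~1, \S9]{GR}.
\begin{enumerate}
\item A $\cC$-module is dualizable over $\cC$ exactly when it is dualizable over $k$.
\item A continuous right adjoint of a $\cC$-linear functor is $\cC$-linear. Applied to bimodule functors, this shows that a central object whose underlying object is perfect is dualizable.
\item The projection $\cM_1\ot\cM_2\to\cM_1\ot_\cC\cM_2$ has a continuous conservative right adjoint.
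\end{enumerate}

A dualizable $\cC$-module is \emph{smooth} if its coevaluation has a continuous right adjoint, and \emph{proper} if its evaluation does. For a smooth and proper module, both functors have $\cC$-linear adjoints of all orders \cite[\S4.2]{TFT}, and these commute with base change. In particular, the endofunctor with kernel $\mathrm{ev}^R(\cO_X)$ restricts to the Serre functor on each fiber.

\subsection{Compact morphisms}\label{sec:compact}
A morphism $m\to m'$ is \emph{compact} if its composite with any map from $m'$ to a filtered colimit factors through some stage of the colimit. By adjunction, functors with continuous right adjoints preserve compact morphisms. A dualizable stable category is generated under colimits by the colimits of sequences of compact morphisms \cite[\S1]{Efi}. So a nonzero continuous functor out of it is nonzero on some compact morphism.

\subsection{Twists}\label{sec:twists}
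Over a bounded connective commutative ring, every invertible stable presentable category is the category of modules over a derived Azumaya algebra \cite{Ste}. Such algebras are \'etale locally Morita trivial \cite{Toen}. An algebra $\cA$ that is perfect as a module is Azumaya when its fibers are nonzero and $\cA\ot\cA^{op}\to\End(\cA)$ is an equivalence. Over a base of finite type, this can be checked at $k$-points.

\subsection{Vector bundles}\label{sec:vect}
For a quotient stack $X$, the category $\Perf(X)$ is the quotient of the stable category of bounded complexes of vector bundles by the ideal of acyclic complexes. So restriction to $\Vect(X)$ is fully faithful on continuous functors out of $\qc(X)$. Its image consists of the $k$-linear functors that take short exact sequences to triangles. The same holds for functors of several variables, and for $E_n$-monoidal functors.

Apply this to the Hochschild cochain complex that computes the center of $\qc(X)$. Since $\Vect(X)$ is an ordinary category, the central objects lying over vector bundles form the ordinary Drinfeld center of $\Vect(X)$.

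Finally, we use Tannaka duality in the following form \cite{Tan,Ton}. For an ordinary affine scheme or quotient stack $T$, morphisms $T\to X$ are equivalent, as a groupoid, to exact $k$-linear symmetric monoidal functors $\Vect(X)\to\Vect(T)$.

\begin{thebibliography}{BFN2}

\bibitem[AOV]{AOV} D. Abramovich, M. Olsson and A. Vistoli, Tame stacks in positive characteristic. Ann. Inst. Fourier 58 (2008).

\bibitem[BFN]{BFN} D. Ben-Zvi, J. Francis and D. Nadler, Integral transforms and Drinfeld centers in derived algebraic geometry. J. Amer. Math. Soc. 23 (2010).

\bibitem[BFN2]{BFN2} D. Ben-Zvi, J. Francis and D. Nadler, Morita equivalence for convolution categories: Appendix to arXiv:0805.0157. Preprint, 2012.

\bibitem[B]{Bou} N. Bourbaki, Groupes et alg\`ebres de Lie, Chapitres IV--VI.

\bibitem[Da]{Dav} A. Davydov, Modular invariants for group-theoretical modular data I. J. Algebra 323 (2010).

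\bibitem[De]{Del} P. Deligne, Cat\'egories tensorielles. Mosc. Math. J. 2 (2002).

\bibitem[E]{Efi} A. Efimov, K-theory and localizing invariants of large categories. arXiv:2405.12169.

\bibitem[EG]{EG} P. Etingof and S. Gelaki, Invariant Hopf $2$-cocycles for affine algebraic groups. arXiv:1707.08672.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, Fusion categories and homotopy theory. Quantum Topol. 1 (2010).

\bibitem[Gab]{Gab} P. Gabriel, Des cat\'egories ab\'eliennes. Bull. Soc. Math. France 90 (1962).

\bibitem[Gai]{Gai} D. Gaitsgory, Sheaves of categories and the notion of 1-affineness. Contemp. Math. 643 (2015).

\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, A study in derived algebraic geometry, Volume I. Amer. Math. Soc., 2017.

\bibitem[Gro]{Gross} P. Gross, Tensor generators on schemes and stacks. Algebr. Geom. 4 (2017).

\bibitem[L1]{HA} J. Lurie, Higher Algebra, 2017.

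\bibitem[L2]{TFT} J. Lurie, On the classification of topological field theories. Current Developments in Mathematics 2008.

\bibitem[L3]{Tan} J. Lurie, Tannaka duality for geometric stacks. arXiv:math/0412266.

\bibitem[Na]{Naidu} D. Naidu, Categorical Morita equivalence for group-theoretical categories. arXiv:math/0605530.

\bibitem[Ne]{Nee} A. Neeman, The chromatic tower for $D(R)$. Topology 31 (1992).

\bibitem[NR]{NR} D. Nikshych and B. Riepel, Categorical Lagrangian Grassmannians and Brauer--Picard groups of pointed fusion categories. J. Algebra 411 (2014).

\bibitem[S]{Ste} G. Stefanich, Classification of fully dualizable linear categories. arXiv:2307.16337.

\bibitem[Toe]{Toen} B. To\"en, Derived Azumaya algebras and generators for twisted derived categories. Invent. Math. 189 (2012).

\bibitem[Ton]{Ton} F. Tonini, Sheafification functors and Tannaka's reconstruction. Preprint, 2014.

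\end{thebibliography}

\end{document}
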